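\documentclass[11pt]{article}
\usepackage{latexsym,amsfonts,amsmath,amssymb}

\newcommand{\sarea}{{\rm sarea}}
\newcommand{\proof}{{\noindent\bf Proof:\ \ }}
\newcommand{\qed}{\null\hfill $\Box$\smallskip}
\newtheorem{theorem}{Theorem}[section]

\title{A short proof of Bezdek's bound on the average surface area of convex cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
K.~Bezdek proved that in a tiling of Euclidean $3$-space by convex cells of bounded diameter, each containing a unit ball, the average surface area of the cells is at least $\frac{24}{\sqrt3}=13.8564\ldots$. His proof rests on the Brunn--Minkowski inequality and on a theorem of Besicovitch and Eggleston about total edge length. We give a short, self-contained proof that needs neither. Adding a classical inequality of Minkowski to the same argument raises the bound to $\frac{48}{\pi}=15.2788\ldots$.
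\end{abstract}

\section{Introduction}

{\it How small can the surface area of convex cells be, on average, if they fill space and each of them has room for a unit ball?} K.~Bezdek \cite{Be13} asked this question and made it precise as follows. A {\it normal tiling} $\cal T$ of $\mathbb{E}^3$ is a tiling by convex polyhedra $\mathbf{P}_1,\mathbf{P}_2,\dots$ such that each $\mathbf{P}_i$ contains a closed unit ball $\mathbf{B}_i$ and $D:=\sup_i{\rm diam}(\mathbf{P}_i)$ is finite. The tiling need not be face-to-face. Writing $\mathbf{C}_L$ for the cube $[-L/2,L/2]^3$ and $\sarea(\cdot)$ for surface area, the (lower) {\it average surface area} of the cells is
$$
\underline{s}({\cal T}):=\liminf_{L\to\infty}
\frac{\sum_{\{i\,|\,\mathbf{B}_i\subset\mathbf{C}_L\}}\sarea(\mathbf{P}_i\cap\mathbf{C}_L)}
{{\rm card}\{i\,|\,\mathbf{B}_i\subset\mathbf{C}_L\}} .
$$

For two special classes of tilings, sharp bounds for a single cell are available. Hales \cite{Ha13} showed, with computer assistance, that a bounded Voronoi cell of a unit ball packing has surface area at least $16.6508\ldots$, the value for the regular dodecahedron of inradius $1$. Cesaroni and Novaga \cite{CeNo26} recently showed that a parallelohedron containing a unit ball has surface area at least $12\sqrt2=16.9705\ldots$, the value for the rhombic dodecahedron of inradius $1$. Both statements had been conjectured by Bezdek. For arbitrary normal tilings, the best bound we know of in the literature is the main theorem of \cite{Be13}.

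\begin{theorem}[Bezdek]\label{main}
Every normal tiling $\cal T$ of $\mathbb{E}^3$ satisfies
$$
\underline{s}({\cal T})\ge\frac{24}{\sqrt3}=13.8564\ldots\ .
$$
\end{theorem}

Our purpose is to give a simpler proof of this theorem. Let $\ell(e)$ be the length of an edge $e$ of a cell, and let $\alpha_e\in(0,\pi)$ be its {\it exterior angle}, the angle between the outer normals of the two faces at $e$. Bezdek's proof, which adapts a method of Kert\'esz \cite{Ke88}, has three steps. The Brunn--Minkowski inequality is used to bound the surface area of a cell from below by the edge curvature $\sum\ell(e)\tan\frac{\alpha_e}{2}$. A convexity argument around each edge compares the edge curvature with the total edge length $\sum\ell(e)$. Finally, the theorem of Besicovitch and Eggleston \cite{BeEg57} gives $\sum\ell(e)\ge24$.

From that proof we keep the edge curvature and the use of convexity around an edge. The new point is to compare the edge curvature with $\sum\ell(e)\alpha_e$ instead of $\sum\ell(e)$. This sum is proportional to the mean width, so unlike the total edge length it is monotone under inclusion. It is therefore at least $8\pi$, and this easy bound yields exactly the constant of Theorem~\ref{main}. Thus the theorem of Besicovitch and Eggleston is not needed. Nor is the Brunn--Minkowski inequality, since the first step follows by cutting the faces into triangles. The passage to the limit also becomes shorter, as it requires no bounds on the number of faces, the edge lengths or the areas of the cells near the boundary of $\mathbf{C}_L$. The two formulas for a single polyhedron that we use, (\ref{support}) and Steiner's formula (\ref{steiner}), are classical (see \cite[Sections 5.1 and 4.2]{Sc14}), and we include their derivations.

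If one is willing to quote Minkowski's inequality between mean width and surface area, a few more lines give a better constant. Theorem~\ref{main} does not depend on this addition.

\begin{theorem}\label{better}
Every normal tiling $\cal T$ of $\mathbb{E}^3$ satisfies
$$
\underline{s}({\cal T})\ge\frac{48}{\pi}=15.2788\ldots\ .
$$
\end{theorem}

Both bounds also hold for the mean surface area of the cells in a partition of a cube into convex cells containing unit balls, the case treated in \cite[Theorem 2.1]{Be13}. Indeed, repeated reflection in the faces of the cube extends such a partition to a periodic normal tiling with the same average. Bezdek asked whether $\underline{s}({\cal T})\ge12\sqrt2$ always holds, and observed that this would imply the Kepler conjecture. We do not settle that question.

\section{Proof of Theorem~\ref{main}}\label{sec-main}

We begin with a finite form of the theorem.

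\begin{theorem}\label{finite}
Let $\cal T$ be a normal tiling of $\mathbb{E}^3$, and let $\mathbf{C}$ be a cube that contains $n$ of its cells. Then
$$
\sum_{\{i\,|\,\mathbf{P}_i\cap\mathbf{C}\neq\emptyset\}}\sarea(\mathbf{P}_i)\ge\frac{24}{\sqrt3}\,n .
$$
\end{theorem}

\proof
We prove two inequalities for a single cell and then link them by looking around the edges of the tiling. Let $\mathbf{P}$ be a cell, $E(\mathbf{P})$ its set of edges, and $\mathbf{o}$ the center of its unit ball.

\medskip
\noindent{\it (a) Surface area.}
For a face $F$ of $\mathbf{P}$, let $\mathbf{u}_F$ be its outer unit normal and $h_F\ge1$ the distance from $\mathbf{o}$ to its plane. Let $e=F\cap G$ be an edge, let $\mathbf{x}\in e$, and let $\mathbf{v}$ be the outer unit normal of the polygon $F$ along $e$, taken in the plane of $F$. Then $d_{F,e}:=\langle\mathbf{x}-\mathbf{o},\mathbf{v}\rangle$ is the signed distance from the projection of $\mathbf{o}$ on that plane to the line of $e$. Cutting $F$ into signed triangles with apex at this projection shows that $F$ has area $\frac12\sum_{e\subset F}\ell(e)d_{F,e}$. The inner product of $\mathbf{u}_G=\mathbf{u}_F\cos\alpha_e+\mathbf{v}\sin\alpha_e$ with $\mathbf{x}-\mathbf{o}$ gives
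\begin{equation}\label{support}
h_G=h_F\cos\alpha_e+d_{F,e}\sin\alpha_e .
\end{equation}
Adding the same equation with $F$ and $G$ interchanged, we get
$$
d_{F,e}+d_{G,e}=(h_F+h_G)\frac{1-\cos\alpha_e}{\sin\alpha_e}\ge2\tan\frac{\alpha_e}{2}.
$$
Summing the areas of the faces now yields
\begin{equation}\label{area}
\sarea(\mathbf{P})\ge\sum_{e\in E(\mathbf{P})}\ell(e)\tan\frac{\alpha_e}{2}.
\end{equation}

\medskip
\noindent{\it (b) Mean width.}
The set of points within distance $t$ of $\mathbf{P}$ consists of $\mathbf{P}$, a prism of height $t$ on each face, a cylindrical sector of radius $t$ and angle $\alpha_e$ along each edge $e$, and sectors at the vertices which fit together to form a ball of radius $t$. Its volume is therefore
\begin{equation}\label{steiner}
{\rm vol}(\mathbf{P})+t\,\sarea(\mathbf{P})+\frac{t^2}{2}\sum_{e\in E(\mathbf{P})}\ell(e)\alpha_e+\frac{4\pi}{3}t^3 .
\end{equation}
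This set contains a ball of radius $1+t$, so (\ref{steiner}) is at least $\frac{4\pi}{3}(1+t)^3$. Cancel the cubic terms, divide by $t^2$ and let $t\to\infty$ to obtain
\begin{equation}\label{width}
\sum_{e\in E(\mathbf{P})}\ell(e)\alpha_e\ge8\pi .
\end{equation}

\medskip
\noindent{\it (c) Around an edge.}
Only finitely many cells meet $\mathbf{C}$, because they have bounded diameters and contain non-overlapping unit balls. Let $\mathbf{x}\in\mathbf{C}$ lie on an edge $e$ of some cell. We exclude the finitely many such points that are vertices of cells or lie on two non-parallel edges. No point of $e$ is interior to a cell, so each cell containing $\mathbf{x}$ has $\mathbf{x}$ in the relative interior of an edge or of a face parallel to $e$. Hence, near $\mathbf{x}$, the $m$ cells containing $\mathbf{x}$ are wedges around the line of $e$ with opening angles $\pi-\alpha_1,\dots,\pi-\alpha_m$. Here $\alpha_j$ is the exterior angle of the edge in the first case, and $\alpha_j=0$ in the second. The opening angles add up to $2\pi$, so
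$$
\alpha_1+\dots+\alpha_m=(m-2)\pi .
$$
The left side is positive. Thus $m\ge3$, and the mean $\bar\alpha=(1-\frac2m)\pi$ of the $\alpha_j$ is at least $\frac\pi3$.

Put $f(\alpha):=\frac{\sqrt3}{\pi}\alpha$. The function $\varphi(\alpha):=\tan\frac\alpha2-f(\alpha)$ is convex on $[0,\pi)$ and vanishes at $0$ and at $\frac\pi3$, so it is nonnegative on $[\frac\pi3,\pi)$. By Jensen's inequality, $\sum_j\varphi(\alpha_j)\ge m\varphi(\bar\alpha)\ge0$, that is,
$$
\sum_{j=1}^m\tan\frac{\alpha_j}{2}\ge\sum_{j=1}^m f(\alpha_j).
$$
The terms with $\alpha_j=0$ contribute nothing to either side. Integrating with respect to length over all points $\mathbf{x}\in\mathbf{C}$ that lie on edges, we obtain
\begin{equation}\label{link}
\sum_i\sum_{e\in E(\mathbf{P}_i)}\ell(e\cap\mathbf{C})\tan\frac{\alpha_e}{2}
\ \ge\
\sum_i\sum_{e\in E(\mathbf{P}_i)}\ell(e\cap\mathbf{C})f(\alpha_e),
\end{equation}
where $\alpha_e$ is measured in the cell $\mathbf{P}_i$. All terms in (\ref{link}) are nonnegative. By (\ref{area}), the left side is at most the total surface area of the cells that meet $\mathbf{C}$. By (\ref{width}), each of the $n$ cells contained in $\mathbf{C}$ contributes at least $\frac{\sqrt3}{\pi}\cdot8\pi=\frac{24}{\sqrt3}$ to the right side.
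\qed

To deduce Theorem~\ref{main}, take $L>4D$. Let $N(L)$ be the number of balls $\mathbf{B}_i$ contained in $\mathbf{C}_L$, and let $n(L)\le N(L)$ be the number of cells contained in $\mathbf{C}_{L-2D}$. Every cell that meets $\mathbf{C}_{L-2D}$ lies in $\mathbf{C}_L$, so Theorem~\ref{finite} gives
\begin{equation}\label{numerator}
\sum_{\{i\,|\,\mathbf{B}_i\subset\mathbf{C}_L\}}\sarea(\mathbf{P}_i\cap\mathbf{C}_L)\ge\frac{24}{\sqrt3}\,n(L).
\end{equation}
Likewise, every cell that meets $\mathbf{C}_{L-4D}$ is counted by $n(L)$. These cells cover $\mathbf{C}_{L-4D}$ and have volume at most $D^3$ each, whence $n(L)\ge(L-4D)^3/D^3$. The balls of the $N(L)-n(L)$ cells counted only by $N(L)$ lie in $\mathbf{C}_L\setminus\mathbf{C}_{L-4D}$, a set of volume $O(L^2)$. Hence $N(L)-n(L)=O(L^2)$ and $n(L)/N(L)\to1$. Dividing (\ref{numerator}) by $N(L)$ and letting $L\to\infty$ proves Theorem~\ref{main}.
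\qed

\section{Proof of Theorem~\ref{better}}

The argument of Section~\ref{sec-main} proves $\underline{s}({\cal T})\ge c$ whenever $f$ is a nonnegative concave function on $[0,\pi)$ such that $f(0)=0$, $f(\frac\pi3)=\frac1{\sqrt3}$, and $\sum_{e\in E(\mathbf{P})}\ell(e)f(\alpha_e)\ge c$ for every cell $\mathbf{P}$. We now take
$$
f(\alpha):=\frac{3}{\pi^2}\,\alpha^2\cot\frac\alpha2\quad(0<\alpha<\pi),\qquad f(0):=0 .
$$
This function is continuous and nonnegative, and $f(\frac\pi3)=\frac1{\sqrt3}$. It is concave because, for $0<x<\frac\pi2$,
$$
(x^2\cot x)''=-\frac{2}{\sin^3x}\Big((x-\sin x\cos x)\sin x+x(\sin x-x\cos x)\Big)<0 .
$$

Minkowski's quadratic inequality (see \cite[Section 7.2]{Sc14}) states that every convex body in $\mathbb{E}^3$ satisfies $M^2\ge4\pi S$, where $S$ is its surface area and $M$ is the coefficient of $t^2$ in the volume of its parallel body at distance $t$. For a cell $\mathbf{P}$ we have $M=\frac12\sum_e\ell(e)\alpha_e$ by (\ref{steiner}). The Cauchy--Schwarz inequality, Minkowski's inequality and (\ref{area}), in this order, give
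\begin{align*}
\Big(\sum_e\ell(e)\alpha_e^2\cot\frac{\alpha_e}{2}\Big)\Big(\sum_e\ell(e)\tan\frac{\alpha_e}{2}\Big)
&\ge\Big(\sum_e\ell(e)\alpha_e\Big)^2\\
&\ge16\pi\,\sarea(\mathbf{P})\ \ge\ 16\pi\sum_e\ell(e)\tan\frac{\alpha_e}{2}.
\end{align*}
Cancelling the common factor, we get $\sum_e\ell(e)f(\alpha_e)\ge\frac{3}{\pi^2}\cdot16\pi=\frac{48}{\pi}$, and Theorem~\ref{better} follows.
\qed

\end{document}
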